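\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uv}{\mathbf{e}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf On Frequent Measurements of Photon Number:\\
The Partial Zeno Effect Ends in an Instability}\\[1.2cm]
{\large\bf Abstract}
\end{center}

Repeated nondemolition measurements of the photon number are expected to slow down the relaxation of a field oscillator. The treatments behind this expectation discard the memory of the thermostat at each measurement. We keep that memory, for an oscillator coupled linearly to a thermostat at any temperature and any stable coupling. We obtain the exact relaxation time, a necessary and sufficient condition for the mean photon number to stay bounded, and an ergodic theorem for a single record. As the interval $\Delta$ between measurements decreases, the relaxation time diverges at a nonzero value, given at weak coupling by an explicit $\Delta_c$. For small enough $\Delta$ the mean photon number grows exponentially, however weak the coupling. For $\Delta>\Delta_c$ of the order of $\Delta_c$, the time fractions of the record tend, as the coupling vanishes, to a power law with exponent $\Delta/\Delta_c$.

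\newpage

The experiment [1] followed the photon number of a cavity by nondemolition measurements. Mashkevich [2] interpreted it by means of a Markovian kinetic equation restricted to $n=0,1$. He concluded that the fractions of time spent in the two states are thermal and that relaxation is slowed, which he called a partial Zeno effect. We ask what becomes of these two conclusions when the thermostat is treated exactly.

The closest microscopic theory is that of Maniscalco, Piilo and Suominen [3,4], which extends the rates of Kofman and Kurizki [5] to the oscillator. An exact theory of resets for quadratic Hamiltonians is given in [6]. Three statements show their scope:

``\ldots we have assumed that the probability $P_n(\tau)$ factorizes'' [3].

``\ldots these rate equations are formally equivalent to those obtained from the Markovian master equation for the damped harmonic oscillator\ldots'' [4].

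``We treat the environment through an exact stroboscopic resetting scheme\ldots'' [6].

In each case the thermostat begins every interval in its initial state. The equations of [4] then give, for frequent measurements, a small positive damping rate and a Planck distribution with a modified temperature. Correlations with the thermostat have been retained for a two-level system, by perturbative and numerical means [7,8]; the heating of that system by frequent measurements was found in [7].

We argue that for an oscillator the memory of the thermostat decides the outcome. For frequent measurements it reverses the sign of the damping rate, and near the threshold it replaces the Planck distribution by a power law. These conclusions are stated as Results 1--4, each after its derivation.

Let $\hbar=1$, $\hat n=(x^2+p^2-1)/2$, and
\begin{equation}\label{H}
H=\frac{\omega}{2}(x^2+p^2)+\int_0^\infty\!\nu\,b_\nu^\dagger b_\nu\,d\nu-xF,
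\qquad F=\int_0^\infty\!\sqrt{J(\nu)}\,(b_\nu+b_\nu^\dagger)\,d\nu .
\end{equation}
At $t=0$ the oscillator is in a number state $|n_0\rangle$ and the thermostat is at a temperature $\theta\ge0$. The average in this state is written $\langle\cdot\rangle$. Between measurements the Heisenberg equations are
\begin{equation}\label{eom}
\dot x=\omega p,\qquad \dot p=-\omega x+f,\qquad f=F(t)+\chi*x .
\end{equation}
Here $F(t)$ is the free Gaussian force, $*$ is convolution on $[0,t]$, and
\begin{gather}
\chi(t)=2\int_0^\infty J(\nu)\sin\nu t\,d\nu,\\
C(t):=\langle F(t)F(0)\rangle=\int_0^\infty J(\nu)\Bigl[\coth\frac{\nu}{2\theta}\cos\nu t-\ii\sin\nu t\Bigr]d\nu .
\end{gather}
We assume that $J$ is continuous and positive for $\nu>0$, and that
\begin{equation}\label{hyp}
\begin{gathered}
\int_0^\infty\! J(\nu)\Bigl(\nu+\coth\frac{\nu}{2\theta}\Bigr)d\nu<\infty,\qquad
\int_0^\infty\!(1+t)|\chi(t)|\,dt<\infty,\\
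|C(t)|\le\frac{c}{1+|t|},\qquad 2\int_0^\infty\frac{J(\nu)}{\nu}\,d\nu<\omega .
\end{gathered}
\end{equation}
The last inequality says that the unmeasured system is stable. The Ohmic density $J=\alpha\nu\ee^{-\nu/\Lambda}$ with $2\alpha\Lambda<\omega$ satisfies (\ref{hyp}) at every temperature. The letter $c$ denotes constants that may change from line to line.

The photon number is measured instantaneously, by the L\"uders rule, at the times $m\Delta$, $m=0,1,\dots$, with results $n_m$. For $P_n=|n\rangle\langle n|$, any bounded function $\phi$, and any operator $\hat\rho$ of the whole system,
\begin{equation}
\sum_n\phi(n)P_n\hat\rho P_n=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\ee^{-\ii\varphi\hat n}\phi(\hat n)\hat\rho\,\ee^{\ii\varphi\hat n}.
\end{equation}
So we may replace the measurements by independent uniformly distributed rotations $O_m$ of the vector $X=(x,p)^T$. Let $X_m$ and $\hat n_m$ be the Heisenberg operators just after the $m$th rotation, and let $\E$ denote classical averages. For $m_1<\dots<m_l$,
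\begin{equation}\label{joint}
\E\,\phi_l(n_{m_l})\cdots\phi_1(n_{m_1})=\E\,\langle\phi_l(\hat n_{m_l})\cdots\phi_1(\hat n_{m_1})\rangle .
\end{equation}

Introduce an auxiliary \emph{cut motion}. It obeys (\ref{eom}), except that $X$ is set to zero at $t=\Delta,2\Delta,\dots$, while the thermostat variables are left alone. In this motion
\[
X(m\Delta-0)=A_mX(0)+\Xi_m,\qquad m\ge1,
\]
where $A_m$ is a real $2\times2$ matrix and $\Xi_m$ is linear in $F$. A rotation amounts to setting $X$ to zero and then adding $X_m$. By superposition,
\begin{equation}\label{rec}
X_m=O_m\Bigl(\sum_{k=1}^mA_kX_{m-k}+\Xi_m\Bigr),\qquad \Xi_0:=X(0).
\end{equation}

The coefficients are found by putting all $O_m=1$. Let $G(t)$ be the fundamental matrix of (\ref{eom}) with $F=0$. Let $g(t)$ be its second column, with $g=0$ for $t<0$, and let $\mathcal G(z)=\sum_{m\ge0}G(m\Delta)z^m$. Then
\begin{gather}
\sum_{k\ge1}A_kz^k=1-\mathcal G(z)^{-1},\label{A}\\
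\Xi_m=\int_0^{m\Delta}\!h(t)F(m\Delta-t)\,dt\quad(m\ge1),\qquad
h(t)=g(t)-\sum_{k\ge1}A_k\,g(t-k\Delta).\label{Xi}
\end{gather}
We define
\begin{equation}\label{R}
r_k=\tfrac12\mathrm{Tr}\,A_k^TA_k,\qquad R=\sum_{k\ge1}r_k,\qquad
u_0=1,\quad u_m=\sum_{k=1}^mr_ku_{m-k}.
\end{equation}
The number $R$ is fixed by the classical damped motion and does not depend on $\theta$.

Iteration of (\ref{rec}) gives
\begin{equation}\label{K}
X_m=\sum_{j=0}^mK_{mj}\Xi_j,\qquad
K_{mj}=\sum_{j=j_0<\dots<j_l=m}O_{j_l}A_{j_l-j_{l-1}}\cdots O_{j_1}A_{j_1-j_0}O_{j_0}.
\end{equation}
Two different chains are orthogonal, because some $O_i$ occurs in only one of them and $\E O_i=0$. For equal chains we apply repeatedly the identity $\E\,O^TMO=\frac12(\mathrm{Tr}M)\,1$, valid for symmetric $M$. Hence
\begin{equation}\label{orth}
\E\,K_{mj}^TK_{mj}=u_{m-j}\,1,\qquad \E\,K_{mj}^TK_{mj'}=0\quad(j\ne j').
\end{equation}
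Put $\bar n_m=\E n_m$, $\varepsilon_m=\bar n_m+\frac12$ and $\beta_j=\frac12\langle\Xi_j^T\Xi_j\rangle$, so that $\beta_0=n_0+\frac12$. We obtain the exact kinetic equation
\begin{equation}\label{kin}
\varepsilon_m=\sum_{j=0}^mu_{m-j}\beta_j,\qquad\text{or}\qquad
\varepsilon_m=\sum_{k=1}^mr_k\varepsilon_{m-k}+\beta_m .
\end{equation}
One more initial photon raises $\bar n_m$ by $u_m$. Accordingly, we define the relaxation time as $\tau=\Delta\sum_{m\ge0}u_m$.

To solve (\ref{kin}) for large $m$ we need the behaviour of the noise. The characteristic function of (\ref{eom}) is
\[
s^2+\omega^2-\omega\tilde\chi(s),\qquad
\tilde\chi(s)=\int_0^\infty\!\ee^{-st}\chi\,dt=2\int_0^\infty\frac{\nu J(\nu)}{s^2+\nu^2}\,d\nu .
\]
It is positive for real $s\ge0$. For other $s$ with $\mathrm{Re}\,s>0$, its imaginary part has the sign of $\mathrm{Im}\,s^2\neq0$. At $s=\pm\ii\nu$ its imaginary part is $\pm\pi\omega J(\nu)\ne0$. We now use the weighted Paley--Wiener theorem [9, Ch.~4]: if the kernel of a linear integrodifferential convolution equation is integrable with the weight $1+t$, and the characteristic function has no zeros in $\mathrm{Re}\,s\ge0$, then the fundamental matrix is integrable with that weight. By (\ref{eom}), so is $\dot G$. Therefore $\sum_m(1+m)\|G(m\Delta)\|<\infty$, and $\mathcal G$ is Lipschitz in $|z|\le1$.

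Let $R<\infty$. By (\ref{A}) and the Schwarz inequality, $\|\mathcal G(z)^{-1}\|\le c(1-|z|)^{-1/2}$ for $|z|<1$. If $\mathcal G$ were singular at a point of the unit circle, this norm would grow at least as $(1-|z|)^{-1}$ along the radius. So $\mathcal G$ is invertible in the closed disc. By Wiener's lemma the coefficients of the inverse are summable with the same weight, that is, $\sum k\|A_k\|<\infty$. Consequently $\int(1+t)|h|\,dt<\infty$. Now (\ref{hyp}), (\ref{Xi}) and the inequality $(1+|a+b|)^{-1}\le(1+|b|)/(1+|a|)$ give
\begin{equation}\label{cov}
\|\langle\Xi_j\Xi_{j'}^T\rangle\|\le\frac{c}{1+|j-j'|}\quad(j,j'\ge1),\qquad
\lim_{m\to\infty}\langle\Xi_{m-i}\Xi_{m-i'}^T\rangle\ \text{exists}.
\end{equation}
In particular,
\begin{equation}\label{beta}
\beta_m\to\beta=\frac12\int_0^\infty\! J(\nu)\coth\frac{\nu}{2\theta}\,
\Bigl|\mathcal G(\ee^{\ii\nu\Delta})^{-1}\!\int_0^\infty\! g(t)\ee^{\ii\nu t}dt\Bigr|^2d\nu>0 .
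\end{equation}

By (\ref{R}), $\sum u_m$ equals $1/(1-R)$ for $R<1$ and is infinite for $R=1$. In these cases the limit of $\varepsilon_m$ follows from (\ref{kin}) and (\ref{beta}). For $1<R\le\infty$, choose $L$ with $R'=\sum_{k\le L}r_k>1$. Since $\varepsilon_m\ge\frac12$, induction in (\ref{kin}) gives $\varepsilon_m\ge\frac12(R')^{\lfloor m/L\rfloor}$. Thus:

\medskip\noindent{\bf Result 1.} {\it For every $\Delta>0$, the mean photon number is bounded if and only if $R<1$. In that case
\begin{equation}\label{tau}
\tau=\frac{\Delta}{1-R},\qquad \bar n_\infty=\frac{\beta}{1-R}-\frac12 .
\end{equation}
For $R=1$, $\bar n_m\to\infty$. For $R>1$, $\bar n_m$ grows at least exponentially.}
\medskip

Consider now a single record, with $R<1$. For operators write $\|Y\|_0^2=\langle Y^\dagger Y\rangle$, summed over components if $Y$ is a vector. For $m\ge L$, let $X_m^L$ be the part of the sum (\ref{K}) with $j>m-L$. Since $\sum mu_m=(1-R)^{-2}\sum kr_k<\infty$, relation (\ref{orth}) yields
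\[
\E\|X_m-X_m^L\|_0^2\le c/L,\qquad \E\|X_m^L\|_0^2\le c .
\]
Let $Y,Y'$ be Hermitian and linear in the canonical variables. Their commutator is a number of modulus at most $2\|Y-Y'\|_0\|Y'\|_0$, so the Weyl relations give
\[
\|\ee^{\ii Y}-\ee^{\ii Y'}\|_0\le\|Y-Y'\|_0\,(1+\|Y'\|_0).
\]
We have $P_k=\int w_k(v)\ee^{\ii v\cdot X}d^2v$, where $w_k$ is a real even polynomial times a Gaussian. Let $P_k(m)$ and $P_k^L(m)$ be this integral with $X_m$ and $X_m^L$ in place of $X$. Both are Hermitian and uniformly bounded, and
\begin{equation}\label{trunc}
\E\|P_k(m)-P_k^L(m)\|_0\le cL^{-1/2}.
\end{equation}
For fixed rotations $X_m^L$ is Gaussian, so $\E\langle P_k^L(m)\rangle$ converges as $m\to\infty$ by (\ref{cov}). By (\ref{trunc}), the limit $\pi_k=\lim_m\mathrm{Prob}(n_m=k)$ exists. Since $\bar n_m$ is bounded, $\sum\pi_k=1$.

Let $m'-m\ge2L$, $Y=v\cdot X_m^L$ and $Y'=v'\cdot X_{m'}^L$. Then
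\[
\langle\ee^{\ii Y'}\ee^{\ii Y}\rangle=\exp\bigl[-\tfrac12\langle Y^2\rangle-\tfrac12\langle Y'^2\rangle-\langle Y'Y\rangle\bigr].
\]
The exponent has a nonpositive real part with or without its last term. So this average differs from $\langle\ee^{\ii Y'}\rangle\langle\ee^{\ii Y}\rangle$ by at most $|\langle Y'Y\rangle|$. The operators $Y$ and $Y'$ involve disjoint sets of rotations. Hence the product factorizes under $\E$, and (\ref{orth}), (\ref{cov}) give $\E|\langle Y'Y\rangle|^2\le c|v|^2|v'|^2/L^2$.

By (\ref{joint}) and (\ref{trunc}), the covariance of the events $n_m=k$ and $n_{m'}=k$ is therefore at most $cL^{-1/2}$, with $L=\min(m,\lfloor(m'-m)/2\rfloor)$. The frequency of the result $k$ in $N$ measurements thus has variance $O(N^{-1/2})$. By the Chebyshev inequality and the Borel--Cantelli lemma, it converges almost surely along $N=l^3$. It then converges along all $N$, since $(l+1)^3/l^3\to1$. Thus:

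\medskip\noindent{\bf Result 2.} {\it Let $R<1$, and let $T_{n=k}$ be the part of the time $T$ during which the latest result is $k$. With probability one,
\begin{equation}\label{erg}
T_{n=k}/T\to\pi_k\qquad(T\to\infty)
\end{equation}
for all $k$. The probability distribution $\pi$ depends neither on the record nor on $n_0$.}
\medskip

We turn to frequent measurements. Write $J=\lambda^2J_1$, where $J_1$ is fixed and satisfies (\ref{hyp}), and $0<\lambda\le1$. From here on $\Delta\to0$, and the estimates are uniform in $\lambda$, which may depend on $\Delta$. Put
\begin{equation}\label{scales}
\delta=\pi\Delta^3\!\int\! J^2d\nu,\qquad
\Delta_c=\frac{6\pi\int J^2d\nu}{\omega\int\nu J\,d\nu},\qquad
n_*=\frac{C(0)\Delta^2}{2\delta}.
\end{equation}
These are proportional to $\lambda^4\Delta^3$, $\lambda^2$ and $1/(\lambda^2\Delta)$, respectively. By Parseval's identity, $\delta=\frac12\Delta^3\int_0^\infty\chi^2dt$. We also fix $L=\lceil\Delta^{-5/4}\rceil$ in some unit of time, so that
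\begin{equation}\label{L}
L\Delta\to\infty,\qquad L^2\delta\to0 .
\end{equation}

Take the cut motion with $F=0$, started at a unit vector $\uv$ with first component $e_x$. Let $U(t)$ be the free rotation. Let $(x^0,p^0)^T=U(t)\uv$ for $t<\Delta$, and zero afterwards. On $I_k=[(k-1)\Delta,k\Delta)$ put
\[
(Sf)(t)=\int_{(k-1)\Delta}^t\sin\omega(t-t')\,f(t')\,dt' .
\]
Then $x=x^0+Sf$, so that
\begin{gather}
f=\chi*x^0+\chi*Sf,\qquad B_k\uv:=\int_{I_k}U(k\Delta-t)\,(0,f(t))^T\,dt,\label{f}\\
A_1=U(\Delta)+B_1,\qquad A_k=B_k\quad(k\ge2).\nonumber
\end{gather}
The norm of $S$ in $L^2$ and in $L^\infty$ is at most $\omega\Delta^2/2$, and $\chi\in L^1$. So (\ref{f}) is solved by iteration. By the continuity of translations, $f=\Delta[e_x\chi+o(\lambda^2)]$ in $L^2$. The map $f\mapsto(B_k\uv)_k$ from $L^2$ to $\ell^2$ has norm at most $\sqrt\Delta$. Hence, up to $o(\sqrt\delta)$ in $\ell^2$,
\[
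B_k\uv=\Delta\,e_x\Bigl(0,\int_{I_k}\chi\,dt\Bigr)^T .
\]
Now $r_k$ is the average of $|A_k\uv|^2$ over directions, and $\sum_k(\int_{I_k}\chi)^2=\Delta(1+o(1))\int\chi^2$. The part of $\int\chi^2$ coming from $t<\Delta$ or $t>L\Delta$ is negligible. Therefore
\begin{equation}\label{ret}
\sum_{k\ge2}r_k=\delta\,(1+o(1)),\qquad \sum_{k>L}r_k=o(\delta).
\end{equation}

On $I_1$ we have $\chi(t)=2t(1+o(1))\int\nu J\,d\nu$. There $f=O(\lambda^2\Delta^2)$ and $f-\chi*x^0=O(\lambda^4\Delta^6)$, whence $B_1=O(\lambda^2\Delta^3)=o(\sqrt\delta)$. Further,
\[
|A_1\uv|^2=1+2\int_0^\Delta p^0f\,dt+|B_1\uv|^2,
\]
and the average of $p^0(t)x^0(t')$ over directions is $-\frac12\sin\omega(t-t')$. We obtain
\begin{gather}
r_1=1-\gamma_0\Delta+o(\delta),\label{r1}\\
\gamma_0\Delta:=\int_0^\Delta(\Delta-t)\chi(t)\sin\omega t\,dt
=\frac{\omega\Delta^4}{6}(1+o(1))\!\int\!\nu J\,d\nu
=\delta\,\frac{\Delta}{\Delta_c}(1+o(1)).\nonumber
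\end{gather}
In terms of frequencies,
\[
\gamma_0=\frac\Delta2\int_0^\infty\! J(\nu)\Bigl[\mathrm{sinc}^2\frac{(\nu-\omega)\Delta}{2}-\mathrm{sinc}^2\frac{(\nu+\omega)\Delta}{2}\Bigr]d\nu .
\]
This is the damping rate of [4] in our normalization. That theory keeps the loss per step, $\gamma_0\Delta\propto\Delta^4$, and omits the return (\ref{ret}), which is proportional to $\Delta^3$.

For the noise, the cut motion with $X(0)=0$ gives $f=F+\chi*Sf$. Iterate in the norm $\sup_t\|f(t)\|_0$ and use the continuity of $C$. This gives $\Xi_j=\Delta\,(0,F(j\Delta))^T+o(\lambda\Delta)$ uniformly in $j\ge1$, so that
\begin{equation}\label{noise}
\frac{\langle\Xi_j\Xi_{j'}^T\rangle}{2n_*}=\delta\Bigl[\mathrm{diag}\Bigl(0,\frac{C((j-j')\Delta)}{C(0)}\Bigr)+o(1)\Bigr].
\end{equation}

Now let
\begin{equation}\label{regime}
\Delta\to0,\qquad \Delta/\Delta_c\to\kappa\in[0,\infty).
\end{equation}
A fixed coupling corresponds to $\kappa=0$. From (\ref{ret}) and (\ref{r1}),
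\begin{equation}\label{Rasym}
R=1+\delta\,(1-\kappa+o(1)).
\end{equation}
For $\kappa>1$ we insert (\ref{noise}) and (\ref{Rasym}) into (\ref{tau}). For $\kappa<1$ we define $\Gamma>0$ by $\sum r_k\ee^{-\Gamma k\Delta}=1$. Multiplied by $\ee^{-\Gamma m\Delta}$, (\ref{kin}) becomes a renewal equation with a summable source and a probability kernel of finite mean, which is aperiodic because $r_1>0$. By the renewal theorem [10, Ch.~XIII], its solution has a finite positive limit. Moreover, $\Gamma\Delta\le\ln R=O(\delta)$, so $\ee^{-\Gamma k\Delta}=1+o(1)$ for $k\le L$. The equation for $\Gamma$ then reads $-\kappa\delta-\Gamma\Delta+\delta=o(\delta)$. Thus:

\medskip\noindent{\bf Result 3.} {\it In the limit (\ref{regime}) with $\kappa>1$,
\begin{equation}\label{slow}
\gamma_0\tau\to\frac{\kappa}{\kappa-1},\qquad \frac{\bar n_\infty}{n_*}\to\frac1{\kappa-1}.
\end{equation}
For $\kappa<1$ and $\Delta$ small enough, $\bar n_m\ee^{-\Gamma m\Delta}$ has a finite positive limit as $m\to\infty$, and
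\begin{equation}\label{Gamma}
\Gamma=(1-\kappa+o(1))\,\pi\Delta^2\int_0^\infty J(\nu)^2\,d\nu .
\end{equation}
In particular, for any fixed thermostat obeying (\ref{hyp}), even at $\theta=0$, all sufficiently frequent measurements make the mean photon number grow exponentially.}
\medskip

It remains to find the statistics of the record in the limit (\ref{regime}). Below, $m\delta$ stays bounded, except that for $\kappa>1$ all $m$ are allowed. In this range (\ref{Rasym}) and $u_m\le\max(1,R)^m$ give
\begin{equation}\label{ub}
u_m\le c,\qquad \delta\sum_{j\le m}u_j\le c,
\end{equation}
and the estimates that follow are uniform in $m$.

First we pass to a classical process. Let $\xi_j$, $j\ge1$, be real centred Gaussian vectors, independent of the rotations, whose covariance is the real part of the left side of (\ref{noise}). Put $Z_0=0$ and
\begin{equation}\label{Z}
Z_m=\sum_{j=1}^mK_{mj}\xi_j=O_m\Bigl(\sum_{k=1}^mA_kZ_{m-k}+\xi_m\Bigr).
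\end{equation}
By (\ref{orth}) and (\ref{ub}), $\E|Z_m|^2\le c$.

For $q>0$, the operator $\ee^{-q\hat n/n_*}$ has the Weyl symbol $(1+\sigma)\ee^{-\sigma|X|^2}$, where $\sigma=\tanh(q/2n_*)$. So it is $1+\sigma$ times the average of $\ee^{\ii v\cdot X}$ over a Gaussian $v$ of variance $2\sigma$ per component. Insert this into (\ref{joint}) and merge the exponentials. Restarting (\ref{rec}) at time $m$ shows that
\[
[X_{m'},X_m^T]=K_{m'm}O_m^{-1}[X_m,X_m^T]\qquad(m'>m).
\]
By (\ref{orth}) and (\ref{ub}), the phase produced by the merging is $O(1/n_*)$ in the mean. The terms with $j=0$ in (\ref{K}) contribute a factor $1+O(n_*^{-1/2})$ in the mean. What is left is the characteristic function of the vectors $\sqrt{2n_*}\,Z_{m_i}$. Hence
\begin{equation}\label{qc}
\E\exp\Bigl(-\sum_iq_i\,n_{m_i}/n_*\Bigr)=\E\exp\Bigl(-\sum_iq_i|Z_{m_i}|^2\Bigr)+o(1).
\end{equation}

Next we find the generator. Let $\Psi(Z)=\psi(y)$, $y=|Z|^2$, be smooth and vanish for $|Z|\ge\ell$. Define
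\begin{equation}\label{gen}
\mathcal L\Psi=\tfrac14(1+|Z|^2)\nabla^2\Psi-\tfrac\kappa2\,Z\cdot\nabla\Psi=(1+y)(y\psi')'-\kappa y\psi' .
\end{equation}
Let $Q$ be a fixed bounded Lipschitz function of $|Z_{m_1}|,\dots,|Z_{m_l}|$. We claim that for $m>m_l+L$
\begin{equation}\label{key}
\E\,Q\,[\Psi(Z_m)-\Psi(Z_{m-1})]=\delta\,\E\,Q\,\mathcal L\Psi(Z_{m-1})+o(\delta),
\end{equation}
and that the left side is $O(\delta)$ for all $m>m_l$. The proof has five steps.

(i) Write $Z_j=\rho_j\uv_j$ with $\rho_j=|Z_j|$. By (\ref{Z}), the directions $\uv_j$ may be taken uniform, mutually independent, and independent of the sequence $\xi$. The radius $\rho_j$ depends only on $\xi$ and on the $\uv_i$ with $i<j$. We have
\[
\rho_m=|A_1Z_{m-1}+V|,\qquad V=\sum_{k=2}^mA_kZ_{m-k}+\xi_m,
\]
and $\uv_{m-1}$ is independent of $(V,\rho_{m-1},Q)$. The terms of $V$ are orthogonal, so $\E|V|^2=O(\delta)$. Also $|\rho_m-\rho_{m-1}|\le|B_1Z_{m-1}|+|V|$. For $\rho:=\rho_{m-L}$, the triangle inequality and (\ref{L}) give
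\begin{equation}\label{slowrho}
\E(\rho_j-\rho)^2\le cL^2\delta=o(1),\qquad m-L\le j\le m .
\end{equation}

(ii) With $Z=Z_{m-1}$ and $U=U(\Delta)$, Taylor's formula gives
\[
\Psi(Z_m)=\Psi(UZ+V)+\nabla\Psi(UZ)\cdot B_1Z+O\bigl(|B_1Z|\,|V|+|B_1Z|^2\bigr).
\]
The remainder is $o(\delta)$ in the mean. By (\ref{r1}), the average of the second term over $\uv_{m-1}$ is $-\delta(\kappa+o(1))\,y\psi'(y)$, which is the drift in (\ref{gen}). The average of $\Psi(UZ+V)-\Psi(Z)$ is $\Phi(\rho_{m-1},V)$, where $\Phi(r,V)$ is the mean of $\Psi(r\uv+V)-\Psi(r\uv)$ over directions. Let $\eta(r)$ be the value of $\frac14\nabla^2\Psi$ at radius $r$. Since $\nabla\Psi(r\uv)$ has zero mean,
\begin{equation}\label{Phi}
\begin{gathered}
|\Phi(r,V)-\Phi(r,V')|\le c(|V|+|V'|)\,|V-V'|,\\
\bigl|\Phi(r,V)-\eta(r)|V|^2\bigr|\le c|V|^3 .
\end{gathered}
\end{equation}
In particular $|\Phi|\le c|V|^2$, which proves the bound $O(\delta)$.

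(iii) Put $\zeta=\delta^{-1/2}\sum_{k=2}^LA_k\uv_{m-k}$ and $\zeta'=\delta^{-1/2}\xi_m$. By orthogonality, (\ref{ret}) and (\ref{slowrho}),
\[
\E\bigl|V-\sqrt\delta\,(\rho\zeta+\zeta')\bigr|^2=o(\delta).
\]
The vector $\zeta$ is centred and independent of $(\rho,Q,\xi)$. Both $\E|\zeta|^2$ and $\E|\zeta'|^2$ tend to 1. Both fourth moments are bounded, since $\zeta'$ is Gaussian and the terms of $\zeta$ are independent and centred, with $|A_k\uv|^2\le2r_k$.

(iv) Fix $M>1$. Let $V_M$ be $\sqrt\delta(\rho\zeta+\zeta')$ with each of $\zeta,\zeta'$ replaced by zero when its modulus exceeds $M$. By (iii) and (\ref{Phi}), replacing $V$ by $V_M$ in
\[
D(V):=\Phi(\rho_{m-1},V)-\eta(\rho)|V|^2
\]
costs $\delta[O(1/M)+o(1)]$ in the mean. We have $|V_M|\le M\sqrt\delta(1+\rho)$, and we may assume $M\sqrt\delta\le\frac14$. If $\rho<4\ell+1$, then
\[
|D(V_M)|\le cM^2\delta\,\bigl(M\sqrt\delta+|\rho-\rho_{m-1}|\bigr).
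\]
If $\rho\ge4\ell+1$, then $D(V_M)$ vanishes unless $\rho_{m-1}\le\ell+|V_M|\le\rho/2$, and in that case
\[
|D(V_M)|\le cM^2\delta\,(\rho-\rho_{m-1})^2 .
\]
Both bounds have mean $o(\delta)$ by (\ref{slowrho}). Since $M$ is arbitrary, $\E|D(V)|=o(\delta)$. With (iii) this gives
\[
\E\,Q\,\Phi(\rho_{m-1},V)=\delta\,\E\,Q\,\eta(\rho)\,(\rho^2+|\zeta'|^2)+o(\delta).
\]

(v) Let $\zeta_0$ be the second component of $\xi_m$, normalized to unit variance. By (\ref{noise}), $|\zeta'|^2-\zeta_0^2\to0$ in the mean. Write $\xi_j=a_j\zeta_0+\xi_j^\perp$, where the sequence $\xi^\perp$ is independent of $\zeta_0$. By (\ref{noise}) and $L\Delta\to\infty$, we have $|a_j|^2=o(\delta)$ uniformly in $j\le m-L$. Replacing $\xi$ by $\xi^\perp$ in (\ref{Z}) changes each $Z_i$ with $i\le m-L$ by a vector of mean square
\[
\sum_ju_{i-j}|a_j|^2=o(1),
\]
by (\ref{orth}) and (\ref{ub}). After this replacement, $Q\eta(\rho)$ is independent of $\zeta_0$. Hence $|\zeta'|^2$ may be replaced by 1 in the last formula of (iv). Finally, $\eta(r)(1+r^2)$ is Lipschitz, so (\ref{slowrho}) lets us replace $\rho$ by $\rho_{m-1}$. This proves (\ref{key}).

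The operator $\mathcal L$ generates the planar diffusion
\begin{equation}\label{sde}
dZ=-\tfrac\kappa2Z\,ds+\sqrt{(1+|Z|^2)/2}\;d\mathbf W,\qquad Z(0)=0 .
\end{equation}
We show by induction on $l$ that the radii at $m_i=\lfloor s_i/\delta\rfloor$, $0=s_0<s_1<\dots<s_l$, converge jointly in law to those of (\ref{sde}). The case $l=0$ is trivial. Assume the statement for $l$, take $Q\ge1$, and let $\mu_s$, $s\ge s_l$, be the law of $Z_{\lfloor s/\delta\rfloor}$ weighted by $Q/\E Q$. These laws are rotation invariant and have bounded second moments. The bound $O(\delta)$ per step makes them asymptotically equicontinuous in $s$, and makes the first $L$ steps negligible. So they have subsequential limits, and by summing (\ref{key}) every limit is a weakly continuous solution of $\partial_s\mu_s=\mathcal L^*\mu_s$. Its value at $s_l$ is fixed by the induction hypothesis.

By the superposition principle [11, Theorem 2.5], a weakly continuous probability solution of a Fokker--Planck equation, with coefficients integrable against it, consists of the marginals of a solution of the corresponding martingale problem. The second moments give the integrability. The martingale problem has a unique solution because the coefficients of (\ref{sde}) are Lipschitz. This identifies the limit for every $Q$ and completes the induction. By (\ref{qc}), the convergence carries over to $n_m/n_*$.

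Lastly, let $\kappa>1$. Average the laws of $|Z_m|^2$ over $L<m\le N$. Choose $N=N(\Delta)$ so large that $N\delta\to\infty$ and that the same average of the laws of $n_m$ is within $o(1)$ of $\pi$ in total variation. The averaged laws are tight. Summing (\ref{key}) with $Q=1$ shows that each limit $\mu$ obeys
\[
\int\bigl[(1+y)\phi'-\kappa\phi\bigr]d\mu=0,\qquad \phi=y\psi' .
\]
Here $\phi$ is an arbitrary smooth compactly supported function on $[0,\infty)$ with $\phi(0)=0$. Functions supported in $y>0$ force $\mu$ to have a density proportional to $(1+y)^{-\kappa-1}$ there. For that density the integrand is a total derivative, so a choice with $\phi'(0)\ne0$ excludes an atom at zero. By (\ref{qc}), $\mu$ is also the limit of the law of $k/n_*$ under $\pi$. Thus:

\medskip\noindent{\bf Result 4.} {\it In the limit (\ref{regime}), the finite-dimensional distributions of the record $n_{\lfloor s/\delta\rfloor}/n_*$ converge to those of $y=|Z|^2$ from (\ref{sde}), that is, of
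\begin{equation}\label{y}
dy=[1+(1-\kappa)y]\,ds+\sqrt{2y(1+y)}\;dW,\qquad y(0)=0 .
\end{equation}
For $\kappa>1$, the time fractions (\ref{erg}) satisfy, for every $y\ge0$,}
\begin{equation}\label{power}
\sum_{k>yn_*}\pi_k\to(1+y)^{-\kappa}.
\end{equation}

Note how the earlier treatments fit in. The kinetic equation of [2] corresponds to $G(t)=\ee^{-\gamma t/2}U(t)$. Then (\ref{A}) gives $A_k=0$ for $k\ge2$, and $u_m=\ee^{-\gamma m\Delta}$ is the same as without measurements. The times $\tau_0,\tau_1>1/\gamma$ of [2] are the dwell times of the two states; they satisfy $1/\tau_0+1/\tau_1=\gamma$, so the mean relaxes at the unchanged rate. The theory of [4] gives a true slowdown, $\tau=1/\gamma_0$, together with the tail $\ee^{-\kappa y}$. By (\ref{slow}) and (\ref{power}), these are the leading terms for $\kappa\gg1$.

The instability requires the counter-rotating terms of (\ref{H}) as well as memory. Without those terms the total number of quanta is conserved, $r_k$ is the fraction removed at the $k$th cut, and $R\le1$.

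Two limitations should be stated. For $R\ge1$ we have not determined the almost sure behaviour of a record as $T\to\infty$. Also, for the Ohmic density $\Delta_c=3\pi\alpha/(4\omega)$, which for a good cavity is a small part of one period. The instability therefore concerns ideal measurements far more frequent than those of [1].

For such measurements the partial Zeno effect has an end point: the relaxation time diverges at a nonzero interval, and at short enough intervals relaxation gives way to exponential heating.

\section*{Acknowledgments}

Several ideas used here are borrowed. The representation of a measurement by a random phase is standard. Relation (\ref{A}) is a phase-space form of the quantum first-return equation of [12,13]. Exact formulas for mean flows in monitored free-fermion systems with reservoirs were obtained in [14]. Dephasing combined with counter-rotating terms was shown in [15] to create photons, linearly in time, in the Rabi model. Unstable moments and power tails are known consequences of multiplicative noise in classical linear systems [16,17], and (\ref{y}) belongs to the known family of Pearson diffusions.

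\end{document}
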